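\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Gpd}{\mathcal{G}}
\newcommand{\jet}{\mathfrak{J}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\coH}{\mathrm{H}}
\newcommand{\Rmult}{R_{\mathrm{mult}}}
\newcommand{\Rdiff}{R_{\mathrm{diff}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cs}{\tilde{s}}
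\newcommand{\ct}{\tilde{t}}

\begin{document}

\title{On the jet cocycle of a multiplicative multivector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gpd$ be a Lie groupoid with Lie algebroid $A$, and let $1\leqslant k\leqslant\rank A$. Chen, Lang and Liu proved that a multiplicative $k$-vector on $\Gpd$ decomposes canonically into a $1$-cocycle of the jet groupoid $\jet\Gpd$ and a tensor on the base. They deduced that the reduced space of multiplicative $k$-vectors is a pullback, embedded in $\coH^1(\jet\Gpd,\wedge^kA)$. We give a short proof of both statements by linear algebra in the tangent spaces of $\Gpd$. The point is that a $k$-vector is determined by its normal components along bisections, and is multiplicative exactly when these components form a $1$-cocycle. The decomposition formula is then the cocycle identity in another form.
\end{abstract}

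\maketitle
\tableofcontents

\section{Introduction}

Multiplicative multivector fields (multivectors, for short) generalize the Poisson tensors of Poisson Lie groups \cite{LuW} and Poisson groupoids \cite{W}. Their general theory is due to Iglesias-Ponte, Laurent-Gengoux and Xu \cite{ILX}, and they enter the definition of multivectors on a differentiable stack \cite{BCLX}. The purpose of this paper is to simplify the proof of the structure theorem for them obtained by Chen, Lang and Liu \cite{CLL}.

\subsection{The decomposition and the reduced space}
Let $\Gpd\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$. Its Lie algebroid is $A=\ker s_*|_M$, with anchor $\rho=t_*|_A$. A $k$-vector $\Pi$ on $\Gpd$ is \textbf{multiplicative} if $\Pi\times\Pi\times(-1)^{k-1}\Pi$ vanishes on every $k$-tuple of covectors conormal to the graph $\{(g,r,gr)\mid s(g)=t(r)\}$. Each $\tau\in\Gamma(\wedge^kA)$ provides an example, the difference $T\tau=\overrightarrow{\tau}-\overleftarrow{\tau}$ of its right- and left-invariant extensions. Dividing by these \textbf{exact} $k$-vectors gives the \textbf{reduced space} $\Rmult^k$.

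On a Lie group, $\Pi$ is multiplicative if and only if $g\mapsto R_{g^{-1}*}\Pi_g$ is a $1$-cocycle, so that $\Rmult^k\cong\coH^1(\Gpd,\wedge^kA)$ \cite{Lu}. A general groupoid has no adjoint action on $A$, but its jet groupoid $\jet\Gpd$ does. For $1\leqslant k\leqslant\rank A$, Theorem 5.5 of \cite{CLL} says that the multiplicative $k$-vectors are exactly those of the form
\[
\Pi_g=R_{g*}c(b)+L_b\Bigl(\frac{1-e^{-D_\rho}}{D_\rho}\,\pi\Bigr)_{s(g)} .
\]
Here $b$ is any jet of a bisection through $g$, and $(c,\pi)$ is a characteristic pair: a $1$-cocycle of $\jet\Gpd$ and a section of $TM\otimes\wedge^{k-1}A$ that match along the units (Definition \ref{Def:pair}). The authors of \cite{CLL} attribute an equivalent formula to an unpublished version of \cite{ILX}. They use it to describe $\Rmult^k$ as a pullback \cite[Theorem 5.16]{CLL}. We prove both statements in the same generality, as Theorems \ref{Thm:decomposition} and \ref{Thm:pullback}.

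\subsection{Normal components along bisections}
The proof in \cite{CLL}, which is the only one known to us, has three main inputs.
\begin{itemize}
\item[(1)] The characterization of multiplicative multivectors among affine ones \cite[Theorem 2.19]{ILX}, which is proved by coisotropic calculus on the affinoid diagram in $\Gpd^4$.
\item[(2)] The formula of Chen, Sti\'enon and Xu \cite{CSX} for $\Pi|_M$, which is derived from (1) by two inductions.
\item[(3)] A differentiation from $\jet\Gpd$ to the jet algebroid, which shows that $c$ determines $\pi$.
\end{itemize}

We start instead from an \emph{arbitrary} $k$-vector $\Pi$. The normal space of a bisection at $g$ is canonically $A_{t(g)}$, so projecting $\Pi_g$ to it defines a cochain $c_\Pi\colon\jet\Gpd\to\wedge^kA$. Since two subspaces of equal dimension have a common complement, $k$ generic covectors are conormal to a common bisection. It follows that $c_\Pi$ determines $\Pi$, and that $\Pi$ is multiplicative if and only if $c_\Pi$ is a cocycle. This criterion, Proposition \ref{Prop:criterion}, is the new ingredient. It removes (1) and (3), together with the verifications of the affine and invariance conditions. We reprove (2) directly, with one integral in place of the inductions.

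The tools are not new. The projection to the normal space is the Cartan form of $\jet\Gpd$. Crainic, Salazar and Struchiner \cite{CSS} proved that this form is multiplicative. They also described multiplicative \emph{forms} by cocycles on $\jet\Gpd$ (see also \cite{CLL2}), and suggested that their approach extends to other tensors. Reading multiplicativity on the cotangent groupoid is standard \cite{ILX,BD}. The common complement argument is the one customarily used to pass a local bisection through a given arrow \cite{Mackenzie}. Recently Obster \cite{Obster} described the deformation complex of $\Gpd$, which corresponds to $k=1$, in terms of $\jet\Gpd$, and announced related work with Mestre and Vitagliano on multiplicative tensors.

\subsection{Outline of the paper}
Section \ref{Sec:pre} recalls definitions. Section \ref{Sec:normal} proves the criterion and the formula along $M$, and Section \ref{Sec:reduced} deduces the two theorems. Nothing is assumed in these proofs beyond the basic structure of the tangent, cotangent and jet groupoids.

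Two companion results of \cite{CLL} are included for completeness and are not used in the main argument. Section \ref{Sec:kernel} computes the kernel of the map from $\Rmult^k$ to its infinitesimal counterpart. Appendix \ref{App} treats the pullback theorem for Lie algebroids.

\section{Preliminaries}\label{Sec:pre}

\textbf{Convention.} We fix $k$ with $1\leqslant k\leqslant\rank A$. A linear map and its exterior powers are denoted by the same symbol. Our general reference is \cite{Mackenzie}, and our signs are those of \cite{CLL}.

\subsection{The jet groupoid}
At a unit $x$ we have $T_x\Gpd=T_xM\oplus A_x$, with $s_*(X+u)=X$ and $t_*(X+u)=X+\rho u$. At any $g\in\Gpd$, the maps
\[
u\mapsto\overrightarrow{u}_g=R_{g*}u,\qquad u\mapsto\overleftarrow{u}_g=L_{g*}(u-\rho u)
\]
identify $A_{t(g)}$ with $\ker s_*$ and $A_{s(g)}$ with $\ker t_*$. We write $v\cdot w$ for the product in $T\Gpd$, that is, for the differential of the multiplication.

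A \textbf{jet} at $g$ is the tangent space of a local bisection through $g$. Equivalently, it is a subspace $b\subset T_g\Gpd$ complementary to both $\ker s_*$ and $\ker t_*$. Jets form a Lie groupoid $\jet\Gpd\rightrightarrows M$ with units $1_x=T_xM$ and product
\[
bb'=\{v\cdot w\mid v\in b,\ w\in b',\ s_*v=t_*w\}.
\]
The projection $\jet\Gpd\to\Gpd$ is a surjective submersion. Its kernel is the bundle of groups $\HH$ whose fibre $\HH_x$ consists of the jets at the unit $x$.

Let $b$ be a jet at $g$ and put $x=s(g)$. The jets at $g$ are the products $bh$ with $h\in\HH_x$. Left multiplication by a bisection tangent to $b$ has a differential $L_b\colon T_x\Gpd\to T_g\Gpd$, which satisfies
\begin{equation}\label{Eq:L}
s_*L_b=s_*,\qquad L_b|_{\ker t_*}=L_{g*},\qquad L_b(h)=bh,\qquad L_bL_h=L_{bh}.
\end{equation}
The \textbf{adjoint action} of $\jet\Gpd$ on $A$ is defined by $L_bu=R_{g*}\Ad_bu$ for $u\in A_x$. In particular, for $h\in\HH_x$ the map $L_h$ is the identity on $\ker t_*$ and equals $\Ad_h$ on $A_x$.

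A \textbf{$1$-cocycle} is a smooth map $b\mapsto c(b)\in\wedge^kA_{t(g)}$ such that $c(bb')=c(b)+\Ad_bc(b')$. It vanishes on the units $1_x$. The space $\coH^1(\jet\Gpd,\wedge^kA)$ consists of the cocycles modulo the coboundaries
\[
(d\tau)(b)=\Ad_b\tau_{s(g)}-\tau_{t(g)},\qquad\tau\in\Gamma(\wedge^kA).
\]
The same formulas define $\coH^1(\HH,\wedge^kA)$.

\subsection{The cotangent groupoid}
The groupoid $T^*\Gpd\rightrightarrows A^*$ has target, source and product
\[
(\ct\varphi)(u)=\varphi(\overrightarrow{u}),\qquad(\cs\varphi)(u)=\varphi(\overleftarrow{u}),\qquad(\varphi\cdot\psi)(v\cdot w)=\varphi(v)+\psi(w).
\]
The product is defined precisely so that the covectors conormal to the graph of the multiplication of $\Gpd$ are the triples $(\varphi,\psi,-\varphi\cdot\psi)$ with $\cs\varphi=\ct\psi$.

By a \textbf{tuple} at $g$ we mean $k$ covectors at $g$, regarded as a linear map $\varphi\colon T_g\Gpd\to\RR^k$. The operations above apply to tuples componentwise. We write $\pair{\varphi}{W}$ for the value of $W\in\wedge^kT_g\Gpd$ on $\varphi$. The definition of multiplicativity then reads, as in \cite[Proposition 2.7]{ILX},
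\begin{equation}\label{Eq:mult}
\pair{\varphi}{\Pi_g}+\pair{\psi}{\Pi_r}-\pair{\varphi\cdot\psi}{\Pi_{gr}}=0
\end{equation}
for all composable tuples $\varphi$ at $g$ and $\psi$ at $r$.

\subsection{$\rho$-compatible tensors}
We regard $TM\otimes\wedge^{k-1}A$ as a summand of $\wedge^k(TM\oplus A)$. For $\xi\in T^*M$, let $\iota_\xi$ and $\iota_{\rho^*\xi}$ be the contractions with the covectors $X+u\mapsto\xi(X)$ and $X+u\mapsto\xi(\rho u)$. The first of these covectors is $s^*\xi$. Thus a multivector lies in $\wedge^\bullet A$ if and only if every $\iota_\xi$ kills it.

Let $D_\rho$ be the degree $0$ derivation of $\wedge^\bullet(TM\oplus A)$ that extends $X+u\mapsto\rho u$. Then $e^{-\lambda D_\rho}$ is the algebra automorphism that extends $X+u\mapsto X+u-\lambda\rho u$. It does not change $\wedge^\bullet A$-components, and it satisfies
\begin{equation}\label{Eq:commute}
\iota_\xi\,e^{-\lambda D_\rho}=e^{-\lambda D_\rho}(\iota_\xi-\lambda\,\iota_{\rho^*\xi}),
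\qquad\text{whence}\qquad
\iota_\xi D_\rho=D_\rho\iota_\xi+\iota_{\rho^*\xi}.
\end{equation}
For $\lambda=1$ it maps $\wedge^\bullet A$ onto $\wedge^\bullet\ker t_*|_M$, sending $\tau$ to $\overleftarrow{\tau}|_M$. Put
\[
B=\frac{1-e^{-D_\rho}}{D_\rho}=\int_0^1e^{-\lambda D_\rho}\,d\lambda .
\]
For $\pi\in TM\otimes\wedge^{k-1}A$, the components of $B\pi$ in $\wedge^kA$ and in $TM\otimes\wedge^{k-1}A$ are $0$ and $\pi$.

\begin{definition}[\cite{CLL}]
A section $\pi$ of $TM\otimes\wedge^{k-1}A$ is \textbf{$\rho$-compatible} if
\[
\iota_{\rho^*\xi}\iota_\eta\pi=-\iota_{\rho^*\eta}\iota_\xi\pi\qquad\text{for all }\xi,\eta\in\Omega^1(M).
\]
The sections $D_\rho\tau$ with $\tau\in\Gamma(\wedge^kA)$ are $\rho$-compatible by \eqref{Eq:commute}. The quotient of the space of $\rho$-compatible sections by these is denoted by $R^k_\rho$.
\end{definition}

\section{Normal components of multivectors}\label{Sec:normal}

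\subsection{A criterion for multiplicativity}
For a jet $b$ at $g$, let $\theta_b\colon T_g\Gpd\to A_{t(g)}$ be the linear map that vanishes on $b$ and sends $\overrightarrow{u}_g$ to $u$. For $h\in\HH_{s(g)}$ we have
\begin{equation}\label{Eq:theta}
\theta_bR_{g*}=\mathrm{id},\qquad\theta_{bh}L_b=\Ad_b\theta_h,\qquad\theta_b\overleftarrow{u}_g=\Ad_bu .
\end{equation}
The first identity is part of the definition. In the second, both sides vanish on $h$ and equal $\Ad_b$ on $A_{s(g)}$. The third is the second for $h=1_{s(g)}$, applied to $u-\rho u$. Note that $\theta_{1_x}W$ is the $\wedge^kA$-component of $W\in\wedge^kT_x\Gpd$.

The \textbf{normal component} of a $k$-vector $\Pi$ on $\Gpd$ is the smooth map
\[
c_\Pi\colon\jet\Gpd\to\wedge^kA,\qquad c_\Pi(b)=\theta_b\Pi_g .
\]

\begin{proposition}\label{Prop:criterion}\leavevmode
\begin{itemize}
\item[(1)] An element $W\in\wedge^kT_g\Gpd$ is determined by its images $\theta_bW$, where $b$ runs over the jets at $g$.
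\item[(2)] A $k$-vector $\Pi$ on $\Gpd$ is multiplicative if and only if $c_\Pi$ is a $1$-cocycle.
\end{itemize}
\end{proposition}

\begin{proof}
Call a tuple $\varphi$ at $g$ \emph{generic} if $\ct\varphi$ and $\cs\varphi$ are both onto $\RR^k$. In that case the subspaces $\ker\varphi\cap\ker s_*$ and $\ker\varphi\cap\ker t_*$ both have codimension $\dim M$ in $\ker\varphi$. They therefore have a common complement in $\ker\varphi$, and this complement is a jet. So \emph{every generic tuple vanishes on some jet}.

Since $k\leqslant\rank A$, the surjections are open and dense in each $\Hom(A_x,\RR^k)$. Now $\ct\varphi$ and $\cs\varphi$ are surjective linear functions of $\varphi$, so the generic tuples at $g$ are dense. Likewise, the composable pairs $(\varphi,\psi)$ over a given $(g,r)$ form a vector space, on which each of $\ct\varphi$, $\cs\varphi=\ct\psi$ and $\cs\psi$ is a surjective linear function. So the pairs with both members generic are dense in it.

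If $\varphi$ vanishes on $b$, then $\varphi=\ct\varphi\circ\theta_b$, because the two sides agree on $b$ and on $\ker s_*$. Together with \eqref{Eq:theta}, this gives
\begin{equation}\label{Eq:conormal}
\pair{\varphi}{W}=\pair{\ct\varphi}{\theta_bW},\qquad\cs\varphi=\ct\varphi\circ\Ad_b .
\end{equation}
Hence the images $\theta_bW$ determine the values of $W$ on a dense set of tuples, which proves (1).

If composable tuples $\varphi$ and $\psi$ vanish on $b$ and $b'$, then $\varphi\cdot\psi$ vanishes on $bb'$. Put $\alpha=\ct\varphi=\ct(\varphi\cdot\psi)$, so that $\ct\psi=\alpha\circ\Ad_b$. Applying \eqref{Eq:conormal} three times, we get
\begin{equation}\label{Eq:defect}
\pair{\varphi}{\Pi_g}+\pair{\psi}{\Pi_r}-\pair{\varphi\cdot\psi}{\Pi_{gr}}
=\pair{\alpha}{\,c_\Pi(b)+\Ad_bc_\Pi(b')-c_\Pi(bb')}.
\end{equation}
If $c_\Pi$ is a cocycle, then \eqref{Eq:mult} holds for generic pairs, and so for all pairs by continuity. Conversely, every composable $b,b'$ and every $\alpha\colon A_{t(g)}\to\RR^k$ occur in \eqref{Eq:defect}: take $\varphi=\alpha\circ\theta_b$ and $\psi=\alpha\circ\Ad_b\circ\theta_{b'}$. Thus \eqref{Eq:mult} implies that $c_\Pi$ is a cocycle.
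\end{proof}

\subsection{Multivectors along the units}
Part (1) of the next lemma appears in \cite{CLL}, as does the argument in part (2) that $U_\pi$ is a cocycle. The formula $U_\pi(h)=\theta_hB\pi$ is what links them to the criterion.

\begin{lemma}\label{Lem:B}
Let $\pi$ be $\rho$-compatible.
\begin{itemize}
\item[(1)] For every $\xi\in T^*M$ we have $\iota_\xi B\pi=e^{-D_\rho}\iota_\xi\pi$.
\item[(2)] The formula $U_\pi(h)=(B\pi)_x-L_h(B\pi)_x$, for $h\in\HH_x$, defines a $1$-cocycle $U_\pi\colon\HH\to\wedge^kA$. Moreover, $U_\pi(h)=\theta_h(B\pi)_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) As in \cite{CSX}, compatibility gives $\iota_{\rho^*\xi}\pi=D_\rho\iota_\xi\pi$. Indeed, both sides lie in $TM\otimes\wedge^{k-2}A$, and their contractions with any $\eta$ are $-\iota_{\rho^*\xi}\iota_\eta\pi$ and $\iota_{\rho^*\eta}\iota_\xi\pi$. Therefore, by \eqref{Eq:commute},
\[
\iota_\xi B\pi=\int_0^1e^{-\lambda D_\rho}(1-\lambda D_\rho)\,\iota_\xi\pi\,d\lambda
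=\Bigl[\lambda e^{-\lambda D_\rho}\iota_\xi\pi\Bigr]_{\lambda=0}^{\lambda=1}=e^{-D_\rho}\iota_\xi\pi .
\]

(2) By (1), $\iota_\xi B\pi$ lies in $\wedge^{k-1}\ker t_*$, where $L_h$ is the identity. Also $L_h$ commutes with $\iota_\xi$, because $s_*L_h=s_*$. Hence $\iota_\xi U_\pi(h)=0$ for all $\xi$, that is, $U_\pi(h)\in\wedge^kA$. The cocycle identity follows from $1-L_{hh'}=(1-L_h)+L_h(1-L_{h'})$. Finally, $\theta_hL_hB\pi=\Ad_h\theta_{1_x}B\pi=0$ by \eqref{Eq:theta}, so $U_\pi(h)=\theta_hU_\pi(h)=\theta_hB\pi$.
\end{proof}

We now reprove the formula of Chen, Sti\'enon and Xu \cite{CSX}.

\begin{lemma}\label{Lem:units}
Let $\Pi$ be multiplicative, and let $\pi$ be the component of $\Pi|_M$ in $TM\otimes\wedge^{k-1}A$. Then $\pi$ is $\rho$-compatible and $\Pi|_M=B\pi$.
\end{lemma}

\begin{proof}
We work at a unit $x$ and write $W=\Pi_x$. First, $\iota_\xi W\in\wedge^{k-1}\ker t_*$. This is trivial for $k=1$. For $k\geqslant2$, consider the factorization
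\[
(s^*\xi,\,t^*\eta,\,\varphi_3,\dots,\varphi_k)=(0,\,t^*\eta,\,\varphi_3,\dots,\varphi_k)\cdot(s^*\xi,\,0,\,1_{\cs\varphi_3},\dots,1_{\cs\varphi_k})
\]
of tuples at $x$, where the $1_{\cs\varphi_i}$ are units of $T^*\Gpd$. Each factor has a zero entry. By \eqref{Eq:mult}, $W$ vanishes on the left-hand side, as required.

The $\wedge^{k-1}A$-component of $\iota_\xi W$ is $\iota_\xi\pi$. The only element of $\wedge^{k-1}\ker t_*$ with this component is $e^{-D_\rho}\iota_\xi\pi$. Using \eqref{Eq:commute}, we obtain
\[
\iota_\xi W=e^{-D_\rho}\iota_\xi\pi,\qquad\iota_\eta\iota_\xi W=-e^{-D_\rho}\iota_{\rho^*\eta}\iota_\xi\pi .
\]
Since $\iota_\eta\iota_\xi W$ is skew in $\xi$ and $\eta$, the second equation shows that $\pi$ is $\rho$-compatible. The first equation and Lemma \ref{Lem:B}(1) then show that $W-B\pi\in\wedge^kA$. So $W-B\pi=\theta_{1_x}(W-B\pi)=c_\Pi(1_x)$, which is zero because $c_\Pi$ is a cocycle.
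\end{proof}

\section{Reduced space of multiplicative multivectors}\label{Sec:reduced}

\subsection{Characteristic pairs}

\begin{definition}[\cite{CLL}]\label{Def:pair}
A \textbf{characteristic pair} $(c,\pi)$ consists of a $1$-cocycle $c\colon\jet\Gpd\to\wedge^kA$ and a $\rho$-compatible section $\pi$ of $TM\otimes\wedge^{k-1}A$ such that $c|_\HH=U_\pi$.
\end{definition}

\begin{theorem}\label{Thm:decomposition}
Let $\Gpd$ be a Lie groupoid and let $1\leqslant k\leqslant\rank A$. The formula
\begin{equation}\label{Eq:decomposition}
\Pi_g=R_{g*}c(b)+L_b(B\pi)_{s(g)},\qquad b\text{ any jet at }g,
\end{equation}
defines a linear bijection from characteristic pairs to multiplicative $k$-vectors. Its inverse sends $\Pi$ to $(c_\Pi,\pi)$, where $\pi$ is the component of $\Pi|_M$ in $TM\otimes\wedge^{k-1}A$.
\end{theorem}

\begin{proof}
Let $(c,\pi)$ be a characteristic pair, and denote the right-hand side of \eqref{Eq:decomposition} by $P(b)$. For every $h\in\HH_{s(g)}$, Equation \eqref{Eq:theta} and Lemma \ref{Lem:B}(2) give
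\[
\theta_{bh}P(b)=c(b)+\Ad_b\theta_hB\pi=c(b)+\Ad_bc(h)=c(bh).
\]
In other words, $\theta_{b'}P(b)=c(b')$ for all jets $b,b'$ at $g$. By Proposition \ref{Prop:criterion}(1), $P(b)$ depends only on $g$. It defines a smooth $k$-vector $\Pi$, since $\jet\Gpd\to\Gpd$ has local sections. We have just seen that $c_\Pi=c$, so $\Pi$ is multiplicative by Proposition \ref{Prop:criterion}(2). Taking $b=1_x$ gives $\Pi|_M=B\pi$. Thus $(c,\pi)$ is recovered from $\Pi$ as stated.

Conversely, let $\Pi$ be multiplicative. Then $c_\Pi$ is a cocycle, and Lemmas \ref{Lem:units} and \ref{Lem:B}(2) give $c_\Pi(h)=\theta_hB\pi=U_\pi(h)$ for $h\in\HH$. So $(c_\Pi,\pi)$ is a characteristic pair. The $k$-vector that it defines has the same normal component as $\Pi$, and therefore equals $\Pi$ by Proposition \ref{Prop:criterion}(1).
\end{proof}

\begin{example}\label{Ex:exact}
Let $\tau\in\Gamma(\wedge^kA)$. By \eqref{Eq:theta} we have $c_{T\tau}=-d\tau$, which confirms that $T\tau$ is multiplicative. Moreover, $T\tau|_M=(1-e^{-D_\rho})\tau=BD_\rho\tau$. Hence the characteristic pair of $T\tau$ is $(-d\tau,D_\rho\tau)$. In particular, $U_{D_\rho\tau}=-d\tau|_\HH$.
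\end{example}

\subsection{The reduced space as a pullback}
By Example \ref{Ex:exact}, the formulas
\[
K[\Pi]=[c_\Pi],\qquad I^![\Pi]=[\pi],\qquad U[\pi]=[U_\pi],\qquad I^*[c]=[c|_\HH]
\]
give well-defined linear maps
\[
\xymatrix{
\Rmult^k\ar[d]_{K}\ar[r]^{I^!}&R^k_\rho\ar[d]^{U}\\
\coH^1(\jet\Gpd,\wedge^kA)\ar[r]^{I^*}&\coH^1(\HH,\wedge^kA).}
\]

\begin{theorem}\label{Thm:pullback}
Let $\Gpd$ be a Lie groupoid and let $1\leqslant k\leqslant\rank A$. The maps $K$ and $U$ are injective, the square commutes, and
\[
(K,I^!)\colon\Rmult^k\longrightarrow\bigl\{(X,Y)\in\coH^1(\jet\Gpd,\wedge^kA)\times R^k_\rho\bigm|I^*X=UY\bigr\}
\]
is an isomorphism.
\end{theorem}

\begin{proof}
The square commutes because $c_\Pi|_\HH=U_\pi$. By Proposition \ref{Prop:criterion}(1), $c_\Pi$ determines $\Pi$. For the same reason $U_\pi\colon h\mapsto\theta_hB\pi$ determines $B\pi$, and hence $\pi$. By Example \ref{Ex:exact}, the equation $c_\Pi=-d\tau$ therefore forces $\Pi=T\tau$, and $U_\pi=-d\tau|_\HH$ forces $\pi=D_\rho\tau$. So $K$ and $U$ are injective.

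If $I^*[c]=U[\pi]$, then for some $\tau$ we have $c|_\HH=U_\pi-d\tau|_\HH=U_{\pi+D_\rho\tau}$. Thus $(c,\pi+D_\rho\tau)$ is a characteristic pair. The class of the corresponding multiplicative $k$-vector is mapped to $([c],[\pi])$.
\end{proof}

\subsection{Connection with Lie algebroid differentials}\label{Sec:kernel}
A \textbf{$k$-differential} is a degree $k-1$ derivation of both the wedge product and the Schouten bracket of $\Gamma(\wedge^\bullet A)$. Let $\Rdiff^k$ be the space of $k$-differentials modulo those of the form $[\tau,\cdot\,]$. Our sign convention is $[\tau,f]=(-1)^{k-1}\iota_{\rho^*df}\tau$. By \cite{ILX}, a multiplicative $\Pi$ defines a $k$-differential $\delta_\Pi$ through $\overrightarrow{\delta_\Pi X}=[\Pi,\overrightarrow{X}]$, where $\overrightarrow{f}=t^*f$ for a function $f$. Since $\delta_{T\tau}=[\tau,\cdot\,]$, this induces a map $\bar\delta\colon\Rmult^k\to\Rdiff^k$.

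On $\ker\rho$ the map $\Ad_b$ equals $R_{g^{-1}*}L_{g*}$, so $\Gpd$ itself acts there. As $\ker\rho$ may be singular, cochains with values in $\wedge^k\ker\rho$ are understood to be smooth as $\wedge^kA$-valued maps. The Van Est map
\[
\mathrm{VE}\colon\coH^1(\Gpd,\wedge^k\ker\rho)\to\coH^1(A,\wedge^k\ker\rho)
\]
sends $[F]$ to $[\hat F]$, where $\hat F(u)_x=-\frac{d}{d\epsilon}\big|_0\Ad_{g_\epsilon}^{-1}F(g_\epsilon)$ and $g_\epsilon$ is the integral curve of $\overrightarrow{u}$ starting at $x$. The coboundaries on $A$ are the maps $u\mapsto[u,\tau]$ with $\tau\in\Gamma(\wedge^k\ker\rho)$.

\begin{corollary}\label{Cor:kernel}
There is a canonical isomorphism $\ker\mathrm{VE}\cong\ker\bar\delta$.
\end{corollary}

\begin{proof}
A cocycle $F\colon\Gpd\to\wedge^k\ker\rho$, pulled back to $\jet\Gpd$, gives the characteristic pair $(F,0)$ of the $k$-vector $(\Pi_F)_g=R_{g*}F(g)$. The equation $D_\rho\tau=0$ means that $\tau\in\Gamma(\wedge^k\ker\rho)$. So Example \ref{Ex:exact} shows that $[F]\mapsto[\Pi_F]$ is a well-defined injection of $\coH^1(\Gpd,\wedge^k\ker\rho)$ into $\Rmult^k$.

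The $k$-vector $\Pi_F$ is tangent to the $t$-fibres, so $\delta_{\Pi_F}$ kills functions. The flow of $\overrightarrow{u}$ consists of left multiplications by bisections, so \eqref{Eq:L} gives
\[
(\delta_{\Pi_F}u)_x=-[\overrightarrow{u},\Pi_F]_x=-\tfrac{d}{d\epsilon}\big|_0L_{g_\epsilon*}^{-1}R_{g_\epsilon*}F(g_\epsilon)=\hat F(u)_x .
\]
Hence $\delta_{\Pi_F}=[\tau,\cdot\,]$ if and only if $\tau\in\Gamma(\wedge^k\ker\rho)$ and $\hat F(u)=-[u,\tau]$ for all $u$. That is, $\bar\delta[\Pi_F]=0$ if and only if $\mathrm{VE}[F]=0$.

Finally, every class in $\ker\bar\delta$ has a representative $\Pi$ with $\delta_\Pi=0$. Then $[\Pi,t^*f]=0$ for all $f$, so $\Pi$ is tangent to the $t$-fibres. Since $\Pi|_M$ has no $\wedge^kA$-component, it follows that $\Pi|_M=0$. By \eqref{Eq:decomposition}, $c_\Pi(b)=R_{g^{-1}*}\Pi_g$. This depends only on $g$ and lies in $\wedge^k\ker\rho$, so $\Pi=\Pi_F$ for a cocycle $F$.
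\end{proof}

\begin{remark}
Corollary \ref{Cor:kernel} is part of \cite[Proposition 5.18]{CLL}. The comparison of Van Est kernels in \cite[Appendix C]{CLL} takes the groups $\HH_x$ to be connected and simply connected. This can fail, since $\HH_x=\mathrm{GL}(T_xM)$ for the pair groupoid. The proof above does not use the topology of $\HH_x$.
\end{remark}

\appendix

\section{Reduced space of Lie algebroid differentials}\label{App}

The infinitesimal analogue of Theorem \ref{Thm:pullback} is \cite[Theorem 4.8]{CLL}. Its original proof is already elementary. We follow it here, writing out the verifications.

Let $A$ be any Lie algebroid. Its jet algebroid $\jet A$ and the action of $\jet A$ on $\wedge^kA$ are determined by $[j^1u,j^1v]=j^1[u,v]$ and $\ad_{j^1u}w=[u,w]$. The bundle $\hh=T^*M\otimes A$ is embedded in $\jet A$ by $df\otimes u=j^1(fu)-fj^1u$. On it we have
\[
[\xi\otimes u,\eta\otimes v]=\eta(\rho u)\,\xi\otimes v-\xi(\rho v)\,\eta\otimes u,\qquad\ad_{\xi\otimes u}w=-u\wedge\iota_{\rho^*\xi}w .
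\]
For a section $\pi$ of $TM\otimes\wedge^{k-1}A$, put $\mu_\pi(\xi\otimes u)=u\wedge\iota_\xi\pi$. By the Leibniz rule, the equations
\[
\delta u=\chi(j^1u),\qquad\delta f=(-1)^{k-1}\iota_{df}\pi
\]
identify the degree $k-1$ derivations $\delta$ of the wedge product with the pairs $(\chi,\pi)$ in which $\chi\colon\jet A\to\wedge^kA$ is a bundle map and $\chi|_\hh=\mu_\pi$.

\begin{theorem}
Let $1\leqslant k\leqslant\rank A$. The maps $[\delta]\mapsto[\chi]$ and $[\pi]\mapsto[\mu_\pi]$ embed $\Rdiff^k$ in $\coH^1(\jet A,\wedge^kA)$ and $R^k_\rho$ in $\coH^1(\hh,\wedge^kA)$. The map $[\delta]\mapsto([\chi],[\pi])$ identifies $\Rdiff^k$ with the fibre product of $\coH^1(\jet A,\wedge^kA)$ and $R^k_\rho$ over $\coH^1(\hh,\wedge^kA)$.
\end{theorem}

\begin{proof}
If $z\in\wedge^jA_x$ with $j<\rank A$, and $u\wedge z=0$ for all $u\in A_x$, then $z=0$. It follows that $\mu_\pi$ determines $\pi$, and that a derivation of degree at most $k-1$ is determined by its values on $\Gamma(A)$. In particular, $\chi$ determines $\delta$. The formulas for $\hh$ give
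\[
(d\mu_\pi)(\xi\otimes u,\eta\otimes v)=u\wedge v\wedge(\iota_{\rho^*\xi}\iota_\eta\pi+\iota_{\rho^*\eta}\iota_\xi\pi).
\]
So, by the same fact, $\mu_\pi$ is a cocycle if and only if $\pi$ is $\rho$-compatible.

Now consider
\[
E(X,Y)=\delta[X,Y]-[\delta X,Y]-(-1)^{(k-1)(|X|-1)}[X,\delta Y].
\]
This expression is graded skew-symmetric, and $E(X,\cdot\,)$ is a derivation of degree $k+|X|-2$. The sections $j^1u$ span $\jet A$, so $\chi$ is a cocycle if and only if $E(u,v)=0$ for all $u,v\in\Gamma(A)$. In that case the first paragraph gives $E(u,\cdot\,)=0$, and then $E(f,\cdot\,)=0$ for every function $f$. Hence $E=0$.

Thus the $k$-differentials correspond to the pairs $(\chi,\pi)$ with $\chi$ a cocycle, $\pi$ a $\rho$-compatible section and $\chi|_\hh=\mu_\pi$. The differential $[\tau,\cdot\,]$ corresponds to $(-d\tau,D_\rho\tau)$. The proof of Theorem \ref{Thm:pullback} now applies, with $\delta$, $\chi$, $\mu_\pi$ in place of $\Pi$, $c_\Pi$, $U_\pi$.
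\end{proof}

\end{document}
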